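\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\OK}{\mathcal{O}}
\newcommand{\p}{\mathfrak{p}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\newcommand{\sm}[4]{\big(\begin{smallmatrix}#1 & #2 \\ #3 & #4\end{smallmatrix}\big)}

\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

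\begin{document}

\title{A short construction of unramified $p$-extensions of $\Q(N^{1/p})$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{11F33, 11F80, 11R29, 11R37}
\keywords{Eisenstein congruence, non-split Cartan subgroup, class group}

\begin{abstract}
Let $p\ge 5$ and $N\equiv -1 \bmod p$ be primes. We give a short proof of the theorem of Lang and Wake that some newform of weight $2$ and level $\Gamma_0(N^2)$ is Eisenstein modulo a prime above $p$, and that its Galois representation yields an unramified $p$-extension of $\Q(N^{1/p})$. The congruence comes from a homomorphism $\F_{N^2}^\times\to\F_p$, read as a cohomology class on the non-split Cartan modular curve. The extension then comes from a calculation with $2\times 2$ matrices.
\end{abstract}

\maketitle

\section{Introduction}
We fix a prime $p\ge5$ and a prime $N\equiv-1\bmod p$, and put $F=\Q(N^{1/p})$. Note that $p\nmid 6N(N-1)$.

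\subsection{Main results}
Our subject is the pair of theorems proved by Lang and Wake in \cite{LW22}.

\begin{theoremA}\label{A}
The class number of $F$ is a multiple of $p$.
\end{theoremA}

Kobayashi \cite{Kob16} stated this as a conjecture and settled the case $p=5$, and Calegari \cite{Cal} gave an argument using cup products. It also follows from older work of Iimura \cite{Iim86}. The main theorem of \cite{LW22} is a refinement, which finds the unramified extension inside the Galois representation of a newform.

\begin{theoremA}\label{B}\hfill
\begin{enumerate}[label=(\alph*)]
\item\label{Ba} There are a newform $f\in S_2(\Gamma_0(N^2))$ and a prime $\p\mid p$ of the ring of integers $\OK_f$ of its Hecke field such that $a_\ell(f)\equiv 1+\ell \bmod \p$ for every prime $\ell$.
\item\label{Bb} Let $(f,\p)$ be any such pair, and let $t_f\colon G_\Q\to\OK_{f,\p}$ be the trace of its Galois representation. Let $s$ be maximal such that $a_\ell(f)\equiv1+\ell\bmod\p^s$ for every prime $\ell\ne N$. Then there is a non-trivial, everywhere unramified character $\chi\colon G_F\to(\OK_{f,\p}/\p^{s+1})^\times$ with $\chi\equiv1\bmod\p^s$ and
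\[
t_f|_{G_F}\equiv\chi\epsilon+\chi^{-1}\bmod\p^{s+1}.
\]
Here $\epsilon$ denotes the $p$-adic cyclotomic character.
\end{enumerate}
\end{theoremA}

Since $(1+\p^s)/(1+\p^{s+1})$ is killed by $p$, the character $\chi$ has order $p$. Class field theory therefore gives Theorem~\ref{A} as a corollary. We prove Theorem~\ref{B} in full, by a simpler route.

\subsection{Earlier proofs}
Lang and Wake obtain part \ref{Ba} from the residue sequence on an integral model of $X_0(N^2)$. They determine the Hecke action on the $N+1$ cusps, localize the module of cuspidal divisors, and compute the residues of an Eisenstein series. Mazur's theorem on the Eisenstein ideal \cite{Maz77} then shows that the resulting eigenform is new. For part \ref{Bb} they use Ribet's lemma, the reducibility ideal of Bella\"iche and Chenevier, and finite flatness at $p$. Their sequel \cite{LW25} determines the Eisenstein Hecke algebra, taking the residue computation as an input.

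Lang, Pollack and Wake \cite{LPW26} recently found a second proof of \ref{Ba}, which is the closest to ours. It needs no constant terms, and it traces the congruence to the finite group $\mathrm{PGL}_2(\F_N)$. It rests on the projectivity of integral modular forms of full level $N$ over the $p$-adic group ring, and on the structure of the principal block of that ring. That method also counts the congruent newforms, which we do not attempt.

\subsection{Comparing $q\equiv1\bmod p$ and $N\equiv-1\bmod p$}
For a prime $q\equiv1\bmod p$, an Eisenstein class of level $q$ can simply be written down: compose the lower right entry $\Gamma_0(q)\to\F_q^\times$ with a surjection $\F_q^\times\to\F_p$. This is the class of the Shimura covering \cite[\S II.11]{Maz77}. Our observation is that the same recipe works for $N$, once the Borel subgroup is replaced by the non-split Cartan subgroup $\F_{N^2}^\times\subset\GL_2(\F_N)$. By a theorem of Chen and Edixhoven, which we reprove by counting fixed points, the cusp forms of that level correspond to the newforms of level $N^2$. So the class is cuspidal and new from the outset. No Eisenstein series, integral model or modular representation theory is needed, and neither is Mazur's theorem.

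For part \ref{Bb} we keep the plan of \cite{LW22}, which goes back to Ribet \cite{Rib76}: the character $\chi$ is read off from a diagonal matrix entry. We shorten the argument by diagonalizing one element $\tau$ of inertia at $p$ with $\epsilon(\tau)=2$. This choice provides the lattice, and the Cayley--Hamilton identity for $\tau$ shows that $\chi\ne1$. The only facts used about the Galois representation of $f$ are the standard ones listed at the start of Section~\ref{sec:galois}.

\subsection{Layout}
Section~\ref{sec:cartan} proves Theorem~\ref{B}\ref{Ba}. Section~\ref{sec:galois} proves Theorem~\ref{B}\ref{Bb}, and with it Theorem~\ref{A}. Section~\ref{sec:direct} is independent of both. For a reader who wants only Theorem~\ref{A}, it gives a brief proof from a genus character and Hilbert's Theorem~90.

\bigskip
\noindent\textit{Notation.} We write $G_K$ for the absolute Galois group of a field $K$, and $\omega$ for $\epsilon\bmod p$. Fix a primitive $p$-th root of unity $\zeta_p$. For a prime $q$, the Kummer cocycle $\kappa_q\colon G_\Q\to\F_p(1)$ is defined by $g(q^{1/p})=\zeta_p^{\kappa_q(g)}q^{1/p}$, so $G_F$ is the zero set of $\kappa_N$. The upper half plane together with $\proj^1(\Q)$ is $\mathfrak h^*$. The weight $2$ slash operator is defined by $(\varphi|\alpha)\,dz=\alpha^*(\varphi\,dz)$. For an integer matrix $\alpha$, we write $\bar\alpha$ for its reduction modulo $N$.

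\section{Cartan subgroups and the Eisenstein congruence}\label{sec:cartan}

\subsection{Hecke operators}
Let $G=\GL_2(\F_N)$. Let $B$ be its upper triangular subgroup, $A$ its diagonal subgroup, and $C\cong\F_{N^2}^\times$ a non-split Cartan subgroup. For $H\in\{G,B,A,C\}$ put
\[
\Gamma_H=\{\gamma\in\SL_2(\Z):\bar\gamma\in H\}.
\]
For a prime $\ell\ne N$, the integer matrices of determinant $\ell$ form $\ell+1$ cosets $\SL_2(\Z)\alpha_i$. The maps $\det\colon H\to\F_N^\times$ and $\SL_2(\Z)\to\SL_2(\F_N)$ are onto, so we may choose the $\alpha_i$ with $\bar\alpha_i\in H$. With this choice, the Hecke operator on $S_2(\Gamma_H)$ is $T_\ell\varphi=\sum_i\varphi|\alpha_i$.

For $H=B$ this is the usual operator on $S_2(\Gamma_0(N))$. For $H=A$, conjugation by $\sm N001$ identifies $S_2(\Gamma_A)$ with $S_2(\Gamma_0(N^2))$, and $T_\ell$ with the usual operator there.

\subsection{Newforms of level $N^2$}
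The next result is due to Chen \cite{Che98} and Edixhoven \cite{Edi96}; see \cite{KP16} for the Hecke action. The proof is that of Edixhoven and de Smit--Edixhoven \cite{dSE00}, written for cusp forms in place of Jacobians.

\begin{proposition}\label{chen}
There is an isomorphism $S_2(\Gamma_C)\cong S_2(\Gamma_0(N^2))^{\mathrm{new}}$ commuting with $T_\ell$ for all primes $\ell\neq N$.
\end{proposition}

\begin{proof}
The $G$-set $G/B$ is $\proj^1(\F_N)$, the $G$-set $G/A$ consists of ordered pairs of distinct points of $\proj^1(\F_N)$, and $G/C$ is $\proj^1(\F_{N^2})\setminus\proj^1(\F_N)$. Suppose that an element of $G$ fixes $r$ points of $G/B$. Then it fixes $r(r-1)$ points of $G/A$. According as $r=0,1,2,N+1$, it fixes $2,0,0,N(N-1)$ points of $G/C$, which is $(r-1)(r-2)$ in every case. Since $r(r-1)+2=(r-1)(r-2)+2r$, comparing characters gives
\begin{equation}\label{perm}
\C[G/A]\oplus\C[G/G]^2\cong\C[G/C]\oplus\C[G/B]^2 .
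\end{equation}

For a complex representation $W$ of $G$, put
\[
\mathcal S(W)=\{\varphi\in S_2(\Gamma(N))\otimes W:\ \varphi|\gamma=\bar\gamma\varphi\text{ for all }\gamma\in\SL_2(\Z)\}.
\]
The formula $T_\ell\varphi=\sum_i\bar\alpha_i^{-1}(\varphi|\alpha_i)$ does not depend on the representatives $\alpha_i$, and it makes $\mathcal S$ an additive functor to Hecke modules. The group $\SL_2(\Z)$ acts transitively on $G/H$, and the trivial coset has stabilizer $\Gamma_H$. Taking the coefficient of that coset therefore identifies $\mathcal S(\C[G/H])$ with $S_2(\Gamma_H)$. Choosing $\bar\alpha_i\in H$ shows that this respects $T_\ell$.

Now apply $\mathcal S$ to \eqref{perm}. As $S_2(\SL_2(\Z))=0$, we get
\[
S_2(\Gamma_0(N^2))\cong S_2(\Gamma_C)\oplus S_2(\Gamma_0(N))^2 .
\]
By Atkin--Lehner theory \cite{AL70}, the left side is also $S_2(\Gamma_0(N^2))^{\mathrm{new}}\oplus S_2(\Gamma_0(N))^2$, and the $T_\ell$ are simultaneously diagonalizable on it. Comparing multiplicities of systems of eigenvalues finishes the proof.
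\end{proof}

\subsection{An Eisenstein class}
Let $X$ be the compact Riemann surface $\Gamma_C\backslash\mathfrak h^*$. We recall the classical description of its cohomology \cite[Chapter~8]{Shi71}. For $R=\Z$, $\R$ or $\F_p$, the group $H^1(X,R)=H^1(X,\Z)\otimes R$ consists of the homomorphisms $\xi\colon\Gamma_C\to R$ that kill every element having a fixed point in $\mathfrak h^*$. The Hecke action is
\[
(T_\ell\xi)(\gamma)=\sum_i\xi(\alpha_i\gamma\alpha_{\pi(i)}^{-1}),
\]
where $\bar\alpha_i\in C$, and $\pi$ is the permutation, depending on $\gamma$, for which $\alpha_i\gamma\alpha_{\pi(i)}^{-1}\in\Gamma_C$. Taking real parts of periods gives a Hecke-equivariant isomorphism of real vector spaces $S_2(\Gamma_C)\cong H^1(X,\R)$.

Since $C$ is cyclic of order $N^2-1$, there is a surjective homomorphism $\psi\colon C\to\F_p$. Define $\xi\colon\Gamma_C\to\F_p$ by $\xi(\gamma)=\psi(\bar\gamma)$.

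\begin{proposition}\label{class}
The homomorphism $\xi$ is a non-zero element of $H^1(X,\F_p)$, and $T_\ell\xi=(1+\ell)\xi$ for all primes $\ell\ne N$.
\end{proposition}

\begin{proof}
The image of $\Gamma_C$ in $C$ has index $N-1$, which is prime to $p$, so $\xi\ne0$. If $\gamma$ has a fixed point in $\mathfrak h^*$, then $\gamma^{12}$ is unipotent. Hence $\bar\gamma^{12N}=1$, and $\xi(\gamma)=0$ because $p\nmid 12N$. Finally,
\[
(T_\ell\xi)(\gamma)=\sum_i\bigl(\psi(\bar\alpha_i)+\psi(\bar\gamma)-\psi(\bar\alpha_{\pi(i)})\bigr)=(1+\ell)\,\xi(\gamma).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}\ref{Ba}]
Let $\T$ be the ring of endomorphisms of $H^1(X,\Z)$ generated by the $T_\ell$ with $\ell\ne N$. Its action on $\xi$ defines a ring homomorphism $\T\to\F_p$ with $T_\ell\mapsto1+\ell$. By the period isomorphism and Proposition~\ref{chen}, the rule $T_\ell\mapsto(a_\ell(f))_f$ embeds $\T$ in $\prod_f\OK_f$, where $f$ runs over the newforms of level $\Gamma_0(N^2)$.

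This ring extension is integral, so some maximal ideal of $\prod_f\OK_f$ lies over the kernel of $\T\to\F_p$. Such an ideal is a pair $(f,\p)$ with $\p\mid p$ and $a_\ell(f)\equiv1+\ell\bmod\p$ for all $\ell\ne N$. Since $f$ is new of level $N^2$, we have $a_N(f)=0$ by \cite{AL70}, so the congruence holds for $\ell=N$ as well.
\end{proof}

\section{The unramified character of $G_F$}\label{sec:galois}
Let $(f,\p)$ be any pair as in Theorem~\ref{B}\ref{Ba}. Let $\OK$ be the completion $\OK_{f,\p}$, with fraction field $E$ and residue field $\F$. Note that $a_p(f)\equiv1\bmod\p$ is a unit. We use the following standard facts; see \cite[Theorem~3.1]{DDT} for the first two.
\begin{enumerate}[label=(\roman*)]
\item\label{rho} There is a continuous irreducible representation $\rho\colon G_\Q\to\GL_2(E)$, unramified outside $Np$, with determinant $\epsilon$. Its trace $t=t_f$ satisfies $t(\Frob_\ell)=a_\ell(f)$ for $\ell\nmid Np$.
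\item\label{ord} The restriction of $\rho$ to a decomposition group at $p$ has an unramified one-dimensional quotient $\lambda$, and $u=\lambda(\Frob_p)\in\OK^\times$ satisfies $a_p(f)=u+p/u$.
\item\label{weil} The Weil bound $|a_p(f)|\le2\sqrt p$ holds. In particular $a_p(f)\ne\pm(1+p)$, so $u^2\ne1$ and $s$ is finite.
\end{enumerate}
By the Chebotarev density theorem, $t\equiv1+\epsilon\bmod\p^s$.

\subsection{Constructing the character}
An element $g\in G_\Q$ permutes the roots $\zeta_p^jN^{1/p}$ by the affine map $j\mapsto\omega(g)j+\kappa_N(g)$ of $\F_p$. This map has a fixed point if $\omega(g)\neq1$. Hence
\begin{equation}\label{fixed}
\text{every $g\in G_\Q$ with $\omega(g)\ne1$ is conjugate to an element of $G_F$.}
\end{equation}

Let $I\subset D$ be inertia and decomposition groups at $p$. As $\epsilon(I)=\Z_p^\times$, there is $\tau\in I$ with $\epsilon(\tau)=2$. By \eqref{fixed}, after conjugating $D$, $I$ and $\tau$ we may assume that $\tau\in G_F$. By \ref{ord}, $\rho(\tau)$ acts as $2$ on a $D$-stable line and as $1$ on the quotient $\lambda$. Writing $\rho=\sm abcd$ in an eigenbasis for $\rho(\tau)$, we therefore have
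\[
\rho(\tau)=\sm2001,\qquad c|_D=0,\qquad d|_D=\lambda .
\]
Following Wiles \cite{Wil88}, we recover the entries from traces.

\begin{lemma}\label{lattice}
After rescaling one basis vector, $\rho$ has entries in $\OK$ and $\rho\equiv\sm\epsilon b01\bmod\p^s$.
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{entries}
a(g)=t(\tau g)-t(g),\qquad d(g)=2t(g)-t(\tau g),
\end{equation}
so $a\equiv\epsilon$ and $d\equiv1$ modulo $\p^s$. The function $b$ is non-zero by irreducibility, and its image is compact. Rescale so that $b(G_\Q)\subset\OK$ and $b(h)=1$ for some $h$. Then $c(g)=d(gh)-d(g)d(h)\in\p^s$ for all $g$.
\end{proof}

The next proof uses the known principle that an ordinary representation with $u^2\ne1$ is \emph{peu ramifi\'ee}; compare \cite[Proposition~1.1]{Wil95}. We include the argument.

\begin{lemma}\label{kummer}
We have $b(G_F)\subset\p$.
\end{lemma}

\begin{proof}
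By Lemma~\ref{lattice}, $b\bmod\p$ is a cocycle $G_\Q\to\F(1)$, and it is unramified outside $Np$. By Kummer theory there are $x,y,z\in\F$ with
\[
b\bmod\p=x\kappa_N+y\kappa_p+z(\omega-1).
\]
It suffices to show that $y=0$. Indeed, evaluating at $\tau$ then gives $z=0$, and $\kappa_N$ vanishes on $G_F$.

Since $\rho|_I=\sm\epsilon b01$, the function $b|_I$ is a cocycle. Its class $[b]$ lies in
\[
H^1(I,\OK(1))=\Bigl(\varprojlim_n\,(\Q_p^{\mathrm{nr}})^\times\otimes\Z/p^n\Bigr)\otimes_{\Z_p}\OK .
\]
The valuation of $\Q_p^{\mathrm{nr}}$ defines a $D$-invariant $\OK$-linear map $v$ from this module to $\OK$. As $N$ and $p$ have valuations $0$ and $1$, the reduction of $v([b])$ modulo $\p$ is $y$. If $g\in D$ is a Frobenius element and $h\in I$, multiplying triangular matrices gives
\[
\epsilon(g)\,b(g^{-1}hg)=u^2\,b(h)+(\epsilon(h)-1)\,u\,b(g).
\]
That is, $g\cdot[b]=u^2[b]$. Hence $v([b])=u^2v([b])$, and $v([b])=0$ by \ref{weil}.
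\end{proof}

By the two lemmas, $c(g)b(h)\in\p^{s+1}$ for all $g\in G_\Q$ and $h\in G_F$. So on $G_F$, modulo $\p^{s+1}$, the function $d$ is multiplicative and $ad\equiv\det\rho=\epsilon$. Define
\[
\chi=d^{-1}|_{G_F}\bmod\p^{s+1}.
\]
Then $\chi\equiv1\bmod\p^s$, so $\chi^p=1$, and $t|_{G_F}\equiv\chi\epsilon+\chi^{-1}\bmod\p^{s+1}$. The two propositions below supply the rest of Theorem~\ref{B}\ref{Bb}.

\subsection{Non-triviality and ramification}

\begin{proposition}\label{nontrivial}
We have $\chi\ne1$.
\end{proposition}

\begin{proof}
Suppose that $\chi=1$. Then the class function $e=(t-1-\epsilon)\bmod\p^{s+1}$ vanishes on $G_F$. By \eqref{fixed}, it vanishes wherever $\omega\ne1$. The polynomial $Y^2-3Y+2$ kills $\rho(\tau)$, $1$ and $\epsilon(\tau)$, so
\[
2e(g)=3e(\tau g)-e(\tau^2g)\qquad\text{for all }g\in G_\Q .
\]
If $\omega(g)=1$, then $\omega(\tau g)=2$ and $\omega(\tau^2g)=4$ differ from $1$, because $p\ge5$. Thus $e$ vanishes identically.

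It follows that $a_\ell(f)\equiv1+\ell\bmod\p^{s+1}$ for $\ell\nmid Np$. By \eqref{entries} we also get $d\equiv1$, hence $u\equiv1$ and $a_p(f)=u+p/u\equiv1+p$, all modulo $\p^{s+1}$. This contradicts the maximality of $s$.
\end{proof}

\begin{proposition}\label{unramified}
No place of $F$ is ramified in the extension cut out by $\chi$.
\end{proposition}

\begin{proof}
Since $\chi$ has odd order and $\rho$ is unramified outside $Np$, only the primes above $N$ and $p$ need attention. At $N$ we argue as in \cite{LW22}. The unique prime of $F$ above $N$ has residue field $\F_N$. As $p\nmid N(N-1)$, its group of local units has no quotient of order $p$, so $\chi$ is unramified there by local class field theory.

Every inertia group of $F$ above $p$ has the form $G_F\cap gIg^{-1}$ with $g\in G_\Q$. Let $\sigma$ belong to this group. For $h\in I$, the image of $\rho(h)-1$ lies in the first coordinate axis. Therefore both columns of $\rho(\sigma)-1$ are multiples of the first column of $\rho(g)$. For the second column this gives
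\[
a(g)\,(d(\sigma)-1)=c(g)\,b(\sigma)\in\p^{s+1}.
\]
Since $a(g)$ is a unit, $\chi(\sigma)=1$.
\end{proof}

This completes the proof of Theorems~\ref{A} and~\ref{B}.

\begin{remark}
The argument at $p$ in the arXiv version of \cite{LW22} uses an inertia element of $G_F$ on which $\omega\neq1$. If $p^2\mid N+1$, then $F$ has a prime with completion $\Q_p(\zeta_p)$, where no such element exists. The proof above covers that prime too.
\end{remark}

\section{The class number without modular forms}\label{sec:direct}
If one does not ask for the character $\chi$, class field theory and Hilbert's Theorem~90 suffice. The method here is the classical one of genus characters and ambiguous ideals, as applied to metabelian fields by Jaulent and by Iimura \cite{Iim86}, and we claim no priority for it. The auxiliary field $M$ corresponds to the $\F_p(-1)$-valued cocycle in \cite{Cal,LW22}.

Let $K=\Q(\zeta_p)$ and $L=KF$, and let $\sigma$ generate $\Gal(L/K)$. Write $\Delta=\Gal(L/F)\cong\Gal(K/\Q)$ as $\{\delta_1,\dots,\delta_{p-1}\}$ with $\omega(\delta_i)=i$. Then $\delta_i\sigma=\sigma^i\delta_i$. All ideals below are fractional.

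\begin{lemma}\label{genus}
There is a surjection $\Psi\colon\Cl(L)\to\F_p$ with $\Psi(g\mathfrak a)=\omega(g)^{-1}\Psi(\mathfrak a)$ for all $g\in\Gal(L/\Q)$. It kills every ideal fixed by $\sigma$.
\end{lemma}

\begin{proof}
The decomposition group of $N$ in $\Delta$ has order $2$, and its generator acts on $\F_{N^2}^\times\otimes\F_p$ by $N\equiv-1$. So the induced module $(\OK_K/N)^\times\otimes\F_p$ contains every odd character of $\Delta$. Each unit of $K$ is a root of unity times a real unit, so the only odd character in $\OK_K^\times\otimes\F_p$ is $\omega$. Since $\omega\neq\omega^{-1}$, the $p$-part of the ray class group of $K$ modulo $N$ has a non-zero $\omega^{-1}$-component.

Hence there is a cyclic extension $M/K$ of degree $p$, Galois over $\Q$ and unramified outside $N$, such that $\Delta$ acts on $\Gal(M/K)$ by $\omega^{-1}$. As $\Delta$ acts on $\Gal(L/K)$ by $\omega$, we have $M\ne L$. The extension $L/K$ is totally and tamely ramified above $N$, so $ML/L$ is unramified by Abhyankar's lemma. Let $\Psi$ be its Artin map, which has the stated equivariance.

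The ideals fixed by $\sigma$ lie in the group generated by the primes above $Np$ and the ideals $\mathfrak a\OK_L$, with $\mathfrak a$ an ideal of $K$ prime to $Np$. A prime above $Np$ is fixed by some $g$ with $\omega(g)\ne1$, so $\Psi$ kills it. Also, $\Psi(\mathfrak a\OK_L)$ is the Artin symbol in $M/K$ of $\mathrm N_{L/K}(\mathfrak a\OK_L)=\mathfrak a^p$, which is trivial.
\end{proof}

\begin{proof}[Second proof of Theorem~\ref{A}]
Suppose that the class number $h$ of $F$ is prime to $p$. Then some ideal $\mathfrak b$ of $L$ is an $h$-th power and has $\Psi(\mathfrak b)\ne0$. In $\Z[\Gal(L/\Q)]$ we have
\[
\Bigl(\sum_{i=1}^{p-1}\delta_i\Bigr)(\sigma-1)=(\sigma-1)\Theta,\qquad\text{where }\Theta=\sum_{i=1}^{p-1}(1+\sigma+\dots+\sigma^{i-1})\,\delta_i .
\]
The left side sends $\mathfrak b$ to the $h$-th power of an ideal coming from $F$. Hence $(\sigma-1)\Theta\mathfrak b=x\OK_L$ with $x\in F^\times$. This ideal has trivial norm to $K$, so $\mathrm N_{L/K}(x)=\mathrm N_{F/\Q}(x)=\pm1$. Changing the sign of $x$ if necessary, we may assume that the norm is $1$.

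By Hilbert's Theorem~90, $x=\sigma(y)/y$ with $y\in L^\times$. Then the ideal $y^{-1}\cdot\Theta\mathfrak b$ is fixed by $\sigma$, and Lemma~\ref{genus} gives the contradiction
\[
0=\Psi(\Theta\mathfrak b)=\sum_{i=1}^{p-1}i\cdot i^{-1}\,\Psi(\mathfrak b)=-\Psi(\mathfrak b).\qedhere
\]
\end{proof}

\begin{thebibliography}{LPW26}

\bibitem[AL70]{AL70} A.~O.~L. Atkin and J.~Lehner, \emph{Hecke operators on $\Gamma_0(m)$}, Math. Ann. \textbf{185} (1970), 134--160.

\bibitem[Cal]{Cal} F.~Calegari, post on the blog \emph{Persiflage}, as described in \cite[\S1]{LW22}.

\bibitem[Che98]{Che98} I.~Chen, \emph{The Jacobians of non-split Cartan modular curves}, Proc. London Math. Soc. (3) \textbf{77} (1998), 1--38.

\bibitem[DDT95]{DDT} H.~Darmon, F.~Diamond and R.~Taylor, \emph{Fermat's Last Theorem}, in Current Developments in Mathematics 1995, International Press, 1--154.

\bibitem[dSE00]{dSE00} B.~de Smit and B.~Edixhoven, \emph{Sur un r\'esultat d'Imin Chen}, Math. Res. Lett. \textbf{7} (2000), 147--153.

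\bibitem[Edi96]{Edi96} B.~Edixhoven, \emph{On a result of Imin Chen}, arXiv:alg-geom/9604008.

\bibitem[Iim86]{Iim86} K.~Iimura, \emph{On the $l$-rank of ideal class groups of certain number fields}, Acta Arith. \textbf{47} (1986), 153--166.

\bibitem[Kob16]{Kob16} H.~Kobayashi, \emph{Class numbers of pure quintic fields}, J. Number Theory \textbf{160} (2016), 463--477.

\bibitem[KP16]{KP16} D.~Kohen and A.~Pacetti, \emph{Heegner points on Cartan non-split curves}, Canad. J. Math. \textbf{68} (2016), 422--444; arXiv:1403.7801.

\bibitem[LPW26]{LPW26} J.~Lang, R.~Pollack and P.~Wake, \emph{Counting level-raising congruences using modular representation theory}, arXiv:2609.05144.

\bibitem[LW22]{LW22} J.~Lang and P.~Wake, \emph{A modular construction of unramified $p$-extensions of $\Q(N^{1/p})$}, Proc. Amer. Math. Soc. Ser. B \textbf{9} (2022), 415--431; arXiv:2109.04308.

\bibitem[LW25]{LW25} J.~Lang and P.~Wake, \emph{The Eisenstein ideal at prime-square level has constant rank}, arXiv:2501.04162.

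\bibitem[Maz77]{Maz77} B.~Mazur, \emph{Modular curves and the Eisenstein ideal}, Publ. Math. IH\'ES \textbf{47} (1977), 33--186.

\bibitem[Rib76]{Rib76} K.~Ribet, \emph{A modular construction of unramified $p$-extensions of $\Q(\mu_p)$}, Invent. Math. \textbf{34} (1976), 151--162.

\bibitem[Shi71]{Shi71} G.~Shimura, \emph{Introduction to the arithmetic theory of automorphic functions}, Princeton University Press, 1971.

\bibitem[Wil88]{Wil88} A.~Wiles, \emph{On ordinary $\lambda$-adic representations associated to modular forms}, Invent. Math. \textbf{94} (1988), 529--573.

\bibitem[Wil95]{Wil95} A.~Wiles, \emph{Modular elliptic curves and Fermat's Last Theorem}, Ann. of Math. (2) \textbf{141} (1995), 443--551.

\end{thebibliography}
\end{document}
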